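\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\NS}{\mathcal{N}}

\title[Power sums and the cylinder conjecture]{A short proof of the weak
cylinder conjecture for polynomial graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E20; Secondary 11T06}
\keywords{Cylinder conjecture, directions, power sums, lacunary polynomials}

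\begin{document}

\begin{abstract}
Bartoli and Giannoni established Ball's weak cylinder conjecture for
graphs in $\AG(3,p)$ of polynomials of total degree at most $D$, when
$p>D^{9/2}$. We give a short, elementary and self-contained proof, which
needs only $p>D^3$. It shows that a non-cylindrical graph of degree $D$
has at most $p-\lceil(p-1)/(D-1)\rceil$ non-determined directions, and
so it also recovers their sharp estimate. The bound follows from the
nonvanishing of a single power sum over the graph. Such a sum is read
off from a power of a weighted leading form of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be an odd prime and let $S$ be a set of $p^2$ points of
$\AG(3,p)$. We denote by $\NS_S$ the set of \emph{non-determined}
directions, that is, of points at infinity lying on no line that joins
two points of $S$. We call $S$ a \emph{cylinder} if it consists of $p$
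parallel lines. According to the weak cylinder conjecture of Ball
\cite{Ball08}, only cylinders satisfy $|\NS_S|\ge p$.

A set with a non-determined direction is, in suitable affine coordinates,
the graph $\{(x,y,f(x,y)):x,y\in\Fp\}$ of a polynomial $f\in\Fp[x,y]$.
We prove the following.

\begin{theorem}\label{thm:main}
Let $S\subseteq\AG(3,p)$ be the graph of a polynomial of total degree at
most $D$. If $D\le2$ or $p>D^3$, then
\[
 |\NS_S|\ge p\qquad\Longrightarrow\qquad S\text{ is a cylinder}.
\]
\end{theorem}

With $D^{9/2}$ in place of $D^3$, this is the main theorem of Bartoli and
Giannoni \cite[Theorem~1.1]{BG}. As in their paper, it comes from an
estimate. Theorem~\ref{thm:quant} shows that a non-cylindrical graph of
degree $D$ satisfies
\begin{equation}\label{eq:bound}
 |\NS_S|\le p-\left\lceil\frac{p-1}{D-1}\right\rceil
\end{equation}
under the same hypothesis on $p$. The right-hand side equals their bound
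$p+1-\lceil p/(D-1)\rceil$ when $D-1$ divides $p-1$, in which case it is
attained, and is smaller by one otherwise.

The proof has two parts, both concerning the sums
\[
 \sum_{x,y\in\Fp}x^ay^bf(x,y)^k,\qquad a+b+k\le p-1 .
\]
First, if one of these sums is nonzero, then the non-vertical directions
in $\NS_S$ give distinct linear factors of a nonzero polynomial, and a
degree count yields \eqref{eq:bound}. Second, some sum is nonzero unless
$S$ is a cylinder. For suitable exponents the sum is a coefficient of
$h^k$, where $h$ is a univariate polynomial taken from an edge of the
Newton polygon of $f$. One differentiation shows that the relevant
coefficients cannot all vanish.

The original proof \cite{BG} examines the restrictions of $f$ to lines,
one direction at a time. It relies on the Weil bound, the classification
of exceptional polynomials of degree prime to $p$ and the
Stein--Lorenzini inequality, together with rigidity and reconstruction
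lemmas for polynomial decompositions. More recently, Deng, Li and Zhang
\cite{DLZ} and Sziklai \cite{Sziklai} have posted proofs of the
\emph{strong cylinder conjecture}, by which $S$ is a cylinder as soon as
all its plane sections have size divisible by $p$. By a theorem of Ball
and Lavrauw \cite{BL06}, this implies the weak conjecture in every
degree. Both arguments are considerably longer than the one below. The
first uses Hilbert functions and numerical characters of finite point
sets. The second expresses the gradient of the R\'edei polynomial on the
Klein quadric and derives an identity on the secants of $S$. We use none
of these results in proving Theorems~\ref{thm:main} and~\ref{thm:quant}.

The tools we do use are classical. Power sums were applied to the planar
direction problem by Lov\'asz and Schrijver \cite{LS}; see also
\cite{BG09}. The vanishing of all the sums above is a known reformulation
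of the divisibility of plane sections, used in \cite{KMNS,DLZ,Sziklai}.
Thus Proposition~\ref{prop:count} is a version of the Ball--Lavrauw
theorem that keeps track of $\deg f$. Lemma~\ref{lem:gap} uses R\'edei's
device of differentiating a lacunary polynomial \cite{Redei}, and related
statements occur in the study of $F$-pure thresholds of binary forms
\cite{HT}. In setting apart the polynomials that are affine in one
variable we follow \cite{BG}.

Section~\ref{sec:sums} contains the degree count and
Section~\ref{sec:moment} produces the nonzero sum. They are combined in
Section~\ref{sec:main}.

\medskip\noindent\textbf{Conventions.}
In what follows $S$ is the graph of $f\in\Fp[x,y]$ and, unless stated
otherwise, $D$ is the total degree of $f$. Roots and their multiplicities
are taken in $\Fpbar$. A monomial \emph{occurs} in a polynomial if its
coefficient is nonzero. We put $0^0=1$.

\section{Directions and power sums}\label{sec:sums}

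For $F\in\Fp[x,y]$ put $T(F)=\sum_{x,y\in\Fp}F(x,y)$. The sum
$\sum_{x\in\Fp}x^i$ is $-1$ if $i$ is a positive multiple of $p-1$, and
is $0$ otherwise. Hence
\begin{equation}\label{eq:monomial}
 T(x^iy^j)=
 \begin{cases}
 1,&\text{if $i$ and $j$ are both positive multiples of $p-1$},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
In particular, $T(F)=0$ whenever $\deg F<2(p-1)$.

\begin{definition}
A \emph{moment} of $f$ is a sum $T(x^ay^bf^k)$, where $a,b,k$ are
non-negative integers with $a+b+k\le p-1$.
\end{definition}

An invertible linear change of $x,y$ permutes $\Fp^2$ and preserves the
space of forms of each degree. It therefore does not affect the existence
of a nonzero moment.

\begin{proposition}\label{prop:count}
If $D\ge2$ and $f$ has a nonzero moment, then \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
Let $T(x^ay^bf^k)\ne0$ with $n=a+b+k\le p-1$, and consider
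\[
 M(X,Y)=\sum_{x,y\in\Fp}\bigl(f(x,y)-Xx-Yy\bigr)^n\in\Fp[X,Y].
\]
Since $n<p$, the coefficient of $X^iY^j$, for $i+j\le n$, is
$T(x^iy^jf^{n-i-j})$ times a nonzero constant. So $M\ne0$. Let
$\delta=\deg M$. A nonzero coefficient with $i+j=\delta$ requires
$\delta+D(n-\delta)\ge2(p-1)$, whence
\[
 (D-1)\delta\le Dn-2(p-1)\le(D-2)(p-1).
\]

Let $(v_1:v_2:\lambda)\in\NS_S$ be different from $(0:0:1)$. Each of the
$p^2$ lines with this direction contains at most one point of $S$, and so
exactly one. If $\xi,\eta\in\Fp$ and $v_1\xi+v_2\eta=\lambda$, then every
plane $z-\xi x-\eta y=c$ is a union of $p$ such lines. Thus
$f-\xi x-\eta y$ takes each value exactly $p$ times, and $M(\xi,\eta)=0$.
As $M$ has degree less than $p$ and vanishes at $p$ points of the line
$v_1X+v_2Y=\lambda$, it is divisible by $v_1X+v_2Y-\lambda$. Distinct
directions give non-proportional factors. Therefore
\[
 |\NS_S|\le1+\delta\le1+\frac{(D-2)(p-1)}{D-1}=p-\frac{p-1}{D-1}.
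 \qedhere
\]
\end{proof}

\section{Existence of a nonzero moment}\label{sec:moment}

We begin with two cases in which a direct computation suffices.

\begin{lemma}\label{lem:easy}
Suppose that $D<p$ and that $S$ is not a cylinder. If $\deg_yf\le1$ or
$D\le2$, then $f$ has a nonzero moment.
\end{lemma}

\begin{proof}
Let $f=c_1(x)y+c_0(x)$. The polynomial $c_1$ is not constant, for
otherwise $S$ would be a cylinder with direction $(0:1:c_1)$. Summing
first over $y$, we find that in $\Fp$
\[
 T\bigl((f-c_1(0)y)^{p-1}\bigr)
 =-\sum_{x\in\Fp}\bigl(c_1(x)-c_1(0)\bigr)^{p-1}
 =\bigl|\{x\in\Fp:c_1(x)=c_1(0)\}\bigr| .
\]
The last number lies between $1$ and $D-1$, and the left-hand side is a
linear combination of moments. So some moment is nonzero.

Now let $D\le2$ and let $Q$ be the quadratic part of $f$. If $Q$ vanishes
at a nonzero vector of $\Fp^2$, we may take this vector to be $(0,1)$,
and then $\deg_yf\le1$. If not, then
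$T(f^{p-1})=T(Q^{p-1})=p^2-1\ne0$.
\end{proof}

The general case rests on the following lemma in one variable.

\begin{lemma}\label{lem:gap}
Let $h\in\Fp[x]$ have degree $d$, and let $k$ be an integer with
$kd\ge p$. If every root of $h^k$ has multiplicity less than $p$, then
$x^{p-1-a}$ occurs in $h^k$ for some $a$ with $0\le a\le d-2$.
\end{lemma}

\begin{proof}
Otherwise $h^k=x^pU+V$ with $U\ne0$ and $\deg V\le p-d$. The operator
$L(W)=hW'-kh'W$ annihilates $h^k$ and commutes with multiplication by
$x^p$. Hence $x^pL(U)=-L(V)$. Since $\deg L(V)<p$, this forces $L(U)=0$,
that is, $(U/h^k)'=0$. But $\deg U<\deg h^k$, so $U/h^k$ has a pole in
$\Fpbar$. The order of this pole is less than $p$, so it is also a pole
of the derivative, a contradiction.
\end{proof}

\begin{proposition}\label{prop:moment}
If $D\ge3$, $p>D^3$ and $S$ is not a cylinder, then $f$ has a nonzero
moment.
\end{proposition}

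\begin{proof}
\emph{Step 1: coordinates.} Let $g$ be the homogeneous part of $f$ of
degree $D$. Since $2(D-1)>D$, it has, up to scalars, at most one linear
factor over $\Fpbar$ of multiplicity at least $D-1$. If there is one, it
is defined over $\Fp$ by uniqueness, and we take it as the coordinate
$x$. Next choose $t\in\Fp$ with $g(1,t)\ne0$, as we may since $D<p$, and
replace $f(x,y)$ by $f(x,y+tx)$. Now $x^D$ occurs in $f$, and every
nonzero root of $g(x,1)$ has multiplicity at most $D-2$. By
Lemma~\ref{lem:easy} we may assume that $\deg_yf\ge2$.

\emph{Step 2: weights.} For real $\beta\ge1$, give $x^iy^j$ the weight
$i+\beta j$. Divide the monomials of $f$ into two classes, those with
$j\le1$ and those with $j\ge2$. The largest weight is attained in the
first class when $\beta=1$, namely by $x^D$, and in the second class when
$\beta$ is large. By continuity we can fix $\beta\ge1$ for which it is
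attained in both, say by
\[
 x^{i_1}y^{j_1}\quad(j_1\le1)\qquad\text{and}\qquad
 x^{i_2}y^{j_2}\quad(j_2\ge2).
\]
In particular $\beta=(i_1-i_2)/(j_2-j_1)$ is rational.

Write this largest weight as $\sigma+\beta$, and let $G$ be the sum of
the terms of $f$ having that weight. Put $h(x)=G(x,1)$ and
$d=\deg h\le D$. A monomial of given weight is determined by its exponent
of $x$, so no terms of $G$, or of a power of $G$, combine when we set
$y=1$. From $\sigma=i_1+(j_1-1)\beta$ we get $\sigma\le i_1\le d$ and
$\sigma\le i_1+j_1-1\le D-1$. From $\sigma=i_2+(j_2-1)\beta$ we get
$\sigma\ge i_2+\beta$. Thus
\begin{equation}\label{eq:sigma}
 1\le\beta\le\sigma\le D-1,\qquad \sigma\le d\le\sigma+\beta,\qquad
 i_2\le\sigma-1 .
\end{equation}

Among the monomials not annihilated by $T$, the only one of weight at
most $(1+\beta)(p-1)$ is $x^{p-1}y^{p-1}$, by \eqref{eq:monomial}. Since
$x^ay^bG^k$ is the part of $x^ay^bf^k$ of largest weight,
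\begin{equation}\label{eq:criterion}
 x^{p-1}y^{p-1}\text{ occurs in }x^ay^bG^k
 \quad\Longrightarrow\quad T(x^ay^bf^k)\ne0 .
\end{equation}

\emph{Step 3: multiplicities.} Let $\rho$ be a root of $h$ of largest
multiplicity $m\ge1$. We show that, apart from one case which we settle
directly,
\begin{equation}\label{eq:mult}
 m\le\sigma-1\qquad\text{or}\qquad m\le2\sigma/3 .
\end{equation}
If $\rho=0$, then $m\le i_2\le\sigma-1$. Let $\rho\ne0$, and let
$q\le D<p$ be the numerator of $\beta$ in lowest terms. The exponents
occurring in $h$ are congruent to one another modulo $q$. Hence the $q$
elements $\zeta\rho$ with $\zeta^q=1$ are all roots of multiplicity $m$,
and
\[
 qm\le d\le\sigma+\beta\le2\sigma .
\]
If $q\ge3$, then $m\le2\sigma/3$. If $q=1$, then $\beta=1$ and $G=g$, so
$m\le D-2=\sigma-1$ by Step 1. If $q=2$, then $\beta=2$ and $\sigma$ is
an integer, so either $m\le\sigma-1$ or equality holds throughout the
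display. In the latter case $m=\sigma=2$ and $d=4$, so
$G=c(x^2-\rho^2y)^2$ with $c\ne0$. For $k=(p-1)/2$, the monomial
$x^{p-1}y^k$ then occurs in $G^k=c^k(x^2-\rho^2y)^{p-1}$, and $T(y^kf^k)$
is a nonzero moment by \eqref{eq:criterion}. We may therefore assume
\eqref{eq:mult}.

\emph{Step 4: exponents.} As $\sigma<D$ and $D\ge3$, both alternatives in
\eqref{eq:mult} give $m/\sigma\le1-1/D$. Since $p-1\ge D^3$, it follows
that
\begin{equation}\label{eq:room}
 \frac{p-1}{\sigma}\le\frac{(p-1)m}{\sigma}\le p-1-D^2 .
\end{equation}
Put $k=\lceil(p-1)/\sigma\rceil+D-2$ and $\varepsilon=k\sigma-(p-1)$, so
that
\[
 k<\frac{p-1}{\sigma}+D-1,\qquad
 1\le(D-2)\sigma\le\varepsilon<(D-1)^2 .
\]
Then $kd\ge k\sigma\ge p$. Moreover $km<p-1-D^2+(D-1)^2<p$, by
\eqref{eq:room} and $m\le D-1$. By Lemma~\ref{lem:gap}, some monomial
$x^{p-1-a}y^B$ with $0\le a\le D-2$ occurs in $G^k$. Its weight is
$k(\sigma+\beta)$, which means that
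\[
 B=k+\frac{\varepsilon+a}{\beta}.
\]
On the one hand $\varepsilon\ge(D-2)\sigma\ge a\beta$, so $B\ge k+a$. On
the other hand, \eqref{eq:room} gives
\[
 B\le k+\varepsilon+a<(p-1-D^2)+(D-1)+(D-1)^2+(D-2)<p-1 .
\]
Hence $b=p-1-B$ is non-negative and $a+b+k\le p-1$. By
\eqref{eq:criterion}, $T(x^ay^bf^k)$ is a nonzero moment.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:quant}
Let $S$ be a non-cylindrical graph of degree $D$. Then $D\ge2$, and if
$D=2$ or $p>D^3$ we have
\[
 |\NS_S|\le p-\left\lceil\frac{p-1}{D-1}\right\rceil
 \le p+1-\left\lceil\frac p{D-1}\right\rceil .
\]
\end{theorem}

\begin{proof}
Planes are cylinders, so $D\ge2$. Lemma~\ref{lem:easy} for $D=2$, and
Proposition~\ref{prop:moment} for $D\ge3$, provide a nonzero moment. The
first inequality is now Proposition~\ref{prop:count}. The second holds
because $\lceil p/(D-1)\rceil=1+\lfloor(p-1)/(D-1)\rfloor$.
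\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ is not a cylinder, the hypothesis remains true when $D$ is lowered
to the exact degree of the polynomial. Theorem~\ref{thm:quant} then gives
$|\NS_S|\le p-1$.
\end{proof}

\begin{remark}
The example $f=x^{D-1}y$ of \cite[Theorem~7.4]{BG} attains
\eqref{eq:bound} when $D-1$ divides $p-1$. Its graph is not a cylinder,
since it meets the plane $z=0$ in $2p-1$ points, while plane sections of
a cylinder have size divisible by $p$. It determines neither $(0:0:1)$
nor any $(0:1:\lambda)$ for which $\lambda$ is not a $(D-1)$-th power in
$\Fp$. These are $p-(p-1)/(D-1)$ directions.
\end{remark}

\section{Concluding remarks and open problems}\label{sec:open}

Proposition~\ref{prop:count} places no upper bound on $D$. If all moments
of $f$ vanish, then every affine plane $\ell=0$ meets $S$ in a multiple
of $p$ points, because the size of the section is congruent to
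$\sum_{P\in S}(1-\ell(P)^{p-1})$. Granting the strong cylinder theorem of
the preprints \cite{DLZ,Sziklai}, it follows that \eqref{eq:bound} holds
for every non-cylindrical graph, with no condition relating $p$ and $D$.

Bartoli and Giannoni also bound $|\NS_S|$ independently of $p$, for
$p>D^4$, when there is no parallel class of lines on all of which $f$ is
affine \cite[Theorem~7.2]{BG}. Our argument bypasses this intermediate
statement and does not reprove it. Finally, they ask for the largest
value of $|\NS_S|$ over non-cylindrical graphs of degree $D$ when $D-1$
does not divide $p-1$. Theorem~\ref{thm:quant} shows that their bound is
never attained in this case, but leaves the exact maximum open.

\end{document}
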